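\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{slem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}

\title[Short loops and dimension bounds]{Short Loops and Dimension Bounds for Open Manifolds with Nonnegative Ricci Curvature}
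\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Navarro, Pan and Zhu showed that an open $n$-manifold with $\Ric\ge0$ and sublinear diameter growth satisfies $n\ge k+9$ if its fundamental group contains a torsion-free two-step nilpotent group of rank $k$. They asked whether the hypothesis on diameter growth can be dropped.

We drop it for all but finitely many of the integer Heisenberg groups $H_{2m+1}(\Z)$, and for their products with free abelian groups. For $m\ge630$, the least dimension in which $H_{2m+1}(\Z)$ is the fundamental group of a complete manifold with $\Ric\ge0$ is $2m+10$ or $2m+11$.

The proof has two parts, and neither assumes anything about the geometry at infinity. A commutator form of large rank forces noncontractible loops of length almost as small as $1/r$ through most points at distance $r$. Loops that shrink at this rate in turn force a lower bound on the dimension.
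\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed manifold with nonnegative Ricci curvature has a virtually abelian fundamental group \cite{CG71}. For an open manifold, that is, a complete noncompact one, finitely generated subgroups of the fundamental group are virtually nilpotent \cite{Mil68,Gro81}, and Wei \cite{Wei88} showed that every finitely generated torsion-free nilpotent group occurs. Her examples have many more dimensions than the growth of the group requires. Navarro, Pan and Zhu recently proved that extra dimensions are necessary when the manifold is thin at infinity.

\begin{thm}[{\cite[Theorem A]{NPZ26}}]\label{NPZ}
Let $M$ be an open $n$-manifold with $\Ric\ge0$ and sublinear diameter growth. If $\pi_1(M)$ contains a torsion-free nilpotent subgroup of rank $k$ and step $s\ge2$, then $n\ge4s(s-1)+k+1$.
\end{thm}

For two-step groups the conclusion reads $n\ge k+9$. In \cite[Question 1.3]{NPZ26} they asked whether the theorem holds without the condition on diameter growth. The general bounds recalled there come from the growth of the group. When the commutator subgroup is cyclic, these bounds are $n\ge k+3$, and $n\ge k+4$ if $\Ric>0$ \cite{An90,NPZ24}.

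The diameter condition enters the proof of Theorem~\ref{NPZ} twice. It makes every asymptotic cone of $M$ a half-line. It also gives access to a theorem of Pan \cite{Pan26}, by which the limit orbit at the base point is simply connected and the nilpotency step is visible in a Hausdorff dimension. In general, orbits can wind around new circles at infinitely many scales, as in \cite{BNS25}. An orbit can then grow quickly although no loop becomes short.

We say that a group $\Gamma$ has \emph{type $(b,m)$} if it is a central extension
\[
1\to\langle z\rangle\cong\Z\to\Gamma\to\Z^b\to1
\]
whose commutator form $\Z^b\times\Z^b\to\Z$ has rank $2m$. Its rank is $k=b+1$. The basic example is $H_{2m+1}(\Z)\times\Z^{b-2m}$. Our first main result removes the diameter condition for these groups when $m$ is large.

\begin{mainthm}\label{A}
Let $\Gamma$ have type $(b,m)$ with $m\ge630$, and put $k=b+1$. Let $M$ be an open $n$-manifold with $\Ric\ge0$. If $\Gamma$ is a subgroup or a quotient of $\pi_1(M)$, then
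\[
n\ge k+9.
\]
\end{mainthm}

\begin{rem}\label{rem}
(1) The bound is optimal up to one dimension. Every group of type $(b,m)$ is the fundamental group of an open $(k+10)$-manifold with $\Ric>0$. This is Wei's construction with parameters chosen as in \cite[Example 1.4]{NPZ26}; we check it in the appendix.

(2) Theorem~\ref{A} answers \cite[Question 1.3]{NPZ26} for the groups stated, and not in full. In particular, the case of $H_3(\Z)$ remains open. We have not tried to optimize the number $630$.
\end{rem}

\begin{cor}\label{least}
For $m\ge630$, the least dimension of a complete manifold with $\Ric\ge0$ and fundamental group $H_{2m+1}(\Z)$ is $2m+10$ or $2m+11$.
\end{cor}

The next corollary restricts the cohomology ring, whether or not $\pi_1(M)$ is finitely generated.

\begin{cor}\label{cup}
Let $M$ be an open $n$-manifold with $\Ric\ge0$, and let $\xi_1,\dots,\xi_b\in H^1(M;\Z)$ be linearly independent, where $b\ge n-9$. Then $\sum_{i=1}^m\xi_{2i-1}\cup\xi_{2i}\neq0$ whenever $630\le m\le b/2$.
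\end{cor}

Let $\hat M\to M$ be a normal cover whose deck group has type $(b,m)$. For $x\in M$ with a lift $\hat x$, put
\[
\mathrm{sys}(x):=\min_{j\neq0}d(\hat x,z^j\hat x).
\]
We say that the \emph{central loops shrink at rate $\alpha$} if, for a point $p\in M$,
\[
\lim_{r\to\infty}\frac{\vol\{x\in B_r(p):\mathrm{sys}(x)\le r^{-\alpha}\}}{\vol B_r(p)}=1.
\]
In Wei's examples they shrink at rate $1$, and the rate cannot be improved in general. Our second main result shows that almost the same rate is forced.

\begin{mainthm}\label{B}
Let $M$ be an open $n$-manifold with $\Ric\ge0$, with a normal cover whose deck group has type $(b,m)$, where $m>6(n-b)$. Then the central loops shrink at every rate $0<\alpha<1-6(n-b)/m$.
\end{mainthm}

\begin{cor}\label{collapse}
Under the hypotheses of Theorem~\ref{B}, $\inf_{x\in M}\vol B_1(x)=0$.
\end{cor}

Theorem~\ref{A} follows from Theorem~\ref{B} and the following quantitative statement, in which $m$ is arbitrary.

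\begin{prop}\label{eff}
Let $M$ be an open $n$-manifold with $\Ric\ge0$, with a normal cover whose deck group has type $(b,m)$. If the central loops shrink at a rate $\alpha\ge1/2$, then
\[
n\ge1+b+(2\alpha+1)^2.
\]
\end{prop}

We now describe the proofs. The heat kernel measure of $M$ is transported by a gradient vector field. By Ni's entropy formula \cite{Ni04}, if this flow stretches $n$ orthogonal directions like $r^{\lambda_1},\dots,r^{\lambda_n}$, then $\sum(2\lambda_i-1)^2\le n$ on average. The three terms in Proposition~\ref{eff} come from one direction with $\lambda=1$, from $b$ directions with $\lambda\le0$, and from one direction with $\lambda=-\alpha$. The last one need not be visible in any asymptotic cone. We detect all of them through the diagonal values of heat kernels on covers. For this we use the commutator formula of Ambrosio and Trevisan \cite{AT14}, and tensors close to the pull-back metrics of \cite{AHPT21,BGHZ23}. An invariant measure on the space of cones, in the manner of Furstenberg \cite{Fur08}, lets us separate the $b$ directions from the circles around which orbits wind.

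For Theorem~\ref{B} we use functions that change by constants under deck transformations, so that their gradients descend to $M$; compare \cite{HH25}. As in the work of Kapovitch and Wilking \cite{KW11}, we compare deck transformations with the flows of such gradients. These flows almost commute. A pigeonhole argument produces many deck transformations that agree with a flow up to a tiny error. When $m$ is large, two of them fail to commute, and their commutator is a short loop. Our stability estimate for flows follows \cite{CD08,CN12,BS20}; the commutation of rough flows is studied in \cite{CT22}.

Section 2 collects facts about heat kernels and regular scales. Section 3 computes the variation of heat kernels along a vector field. Proposition~\ref{eff} is proved in Section 4, and the main theorems and their corollaries in Section 5. The appendix contains two auxiliary proofs and the example.

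\section{Preparatory Results}

\subsection{Notation}
\begin{itemize}
\item $(M,p)$ is an open $n$-manifold with $\Ric\ge0$, and $\hat M\to M$ is a normal cover with deck group $\Gamma$ of type $(b,m)$. The group $\Z^b$ acts on $\bar M:=\hat M/\langle z\rangle$.
\item Points, functions and tensors on $M$ are denoted by the same symbols as their lifts. We write $\|g\|_x=d(x,gx)$. By volume comparison, $\#\{g\in\Z^b:\|g\|_p\le r\}=O(r^n)$, and so $b\le n$.
\item $\I$ is the metric tensor, and norms of tensors are Hilbert--Schmidt norms. Constants $C$ depend only on $n$ unless we say otherwise.
\item We use the covering lemma \cite[Lemma 1.6]{KW11} without comment: the averages of a nonnegative function over a ball in $M$ and of its lift over the corresponding ball in a normal cover are comparable, up to doubling the radius.
\end{itemize}

\subsection{The heat flow}
On a complete $n$-manifold with $\Ric\ge0$, the heat kernel satisfies, with $d=d(x,y)$,
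\begin{equation}\label{LY}
\begin{gathered}
\frac{e^{-d^2/3t}}{C\vol B_{\sqrt t}(x)}\le H_t(x,y),\qquad |\nabla\log H_t|\le C\Big(\frac1{\sqrt t}+\frac dt\Big),\\
H_t+\sqrt t\,|\nabla H_t|+t|\Delta H_t|\le\frac{Ce^{-d^2/5t}}{\vol B_{\sqrt t}(x)};
\end{gathered}
\end{equation}
see \cite{LY86,Gri95,Kot07}. We write $H,\bar H,\hat H$ for the heat kernels of $M,\bar M,\hat M$. For $s\in\R$ and $t=e^{2s}$, put
\[
u=H_t(p,\cdot)=e^{-f},\qquad d\mu_s=u\,d\vol,\qquad V=2t\nabla f,\qquad A=\nabla V=2t\nabla^2f .
\]
The heat equation says that $V$ transports $\mu_s$:
\begin{equation}\label{transport}
\frac d{ds}\int F\,d\mu_s=\int(\partial_sF+VF)\,d\mu_s .
\end{equation}

\begin{lem}\label{budget}
Let $\nu(s)=\int\tr A\,d\mu_s$. For $s_1<s_2$,
\[
\int_{s_1}^{s_2}\!\!\int|2A-\I|^2d\mu_s\,ds\le n(s_2-s_1)+2n,\qquad
\Big|\int_{s_1}^{s_2}\nu\,ds-\log\frac{\vol B_{e^{s_2}}(p)}{\vol B_{e^{s_1}}(p)}\Big|\le C.
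\]
\end{lem}
\begin{proof}
We have $\nu=2t\int|\nabla f|^2d\mu_s$, and $0\le\nu\le n$ by the Li--Yau inequality. By \cite{Ni04},
\[
\frac d{dt}\int|\nabla f|^2d\mu_s=-2\int\big(|\nabla^2f|^2+\Ric(\nabla f,\nabla f)\big)d\mu_s .
\]
Hence $\nu'\le2\nu-2\int|A|^2d\mu_s$, which is the same as $\int|2A-\I|^2d\mu_s\le n-2\nu'$. For the second claim, $\nu$ is the derivative of $\int f\,d\mu_s$. By \eqref{LY}, this integral differs from $\log\vol B_{e^s}(p)$ by at most $C$.
\end{proof}

\subsection{Regular scales}\label{regular}
Fix a metric for the pointed Gromov--Hausdorff topology. A pair $(x,\sigma)\in M\times\R$ is \emph{$\delta$-regular} if each of $(e^{-\sigma}M,x)$, $(e^{-\sigma}\bar M,x)$ and $(e^{-\sigma}\hat M,x)$ is at distance less than $\delta$ from a Euclidean space of positive dimension. The next lemma is proved in the appendix.

\begin{lem}\label{scales}
For each $\delta>0$, uniformly in $s$,
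\[
\int_{s-J}^s\mu_s\{x:(x,\sigma)\text{ is not $\delta$-regular}\}\,d\sigma=o(J)\qquad(J\to\infty).
\]
\end{lem}

Take $\delta_i$-regular pairs with $\delta_i\to0$, and rescale so that $\sigma_i=0$. Along a subsequence, the coverings $\hat M\to\bar M\to M$ converge to submetries between Euclidean spaces, that is, to orthogonal projections
\begin{equation}\label{model}
\R^{\hat a}\to\R^a\times\R^l\to\R^a,\qquad a\ge1 .
\end{equation}
The renormalized volumes converge to multiples of Lebesgue measure. The limit of $\Z^b$ is abelian and its orbits are the fibers $\R^l$, so it is the group of translations of $\R^l$.

We use two convergence theorems. First, heat kernels converge under measured Gromov--Hausdorff convergence \cite{AHT18}. Second, suppose that functions $\varphi_i$ have locally uniformly bounded gradients and Laplacians and converge to $\varphi$. Then they converge strongly in $W^{1,2}_{loc}$ \cite{AH18}. In the situation of \eqref{model}, let $\mathbf x_i=(\mathbf x_i^j)$ be harmonic splitting maps \cite{CC96} that converge to the coordinates, chosen compatibly on the three spaces. Then $\varphi$ is $C^1$, and
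\begin{equation}\label{strong}
d\varphi_i-\sum_j(\partial_j\varphi)(\mathbf x_i)\,d\mathbf x_i^j\to0\quad\text{in }L^2_{loc}.
\end{equation}
We say that $2$-tensors converge to a matrix $(P_{jj'})$ if their difference from $\sum P_{jj'}d\mathbf x_i^j\otimes d\mathbf x_i^{j'}$ tends to zero in $L^2_{loc}$.

\subsection{Weighted heat kernels}
A \emph{weight} is a nonzero, nonnegative, positive definite function $c$ on $\Z^b$. It defines
\[
H^c_t(x,y)=\sum_{g\in\Z^b}c(g)\bar H_t(gx,y)\qquad\text{on }\bar M\times\bar M.
\]
The weight $c\equiv1$ gives $H$, and the indicator of $0$ gives $\bar H$. By a \emph{kernel} $\sH$ we mean some $H^c$, or $\hat H$. We write proofs for $H^c$. They apply to $\hat H$ after replacing $\bar M$ by $\hat M$ and $\Z^b$ by the trivial group.

For a kernel $\sH$ and $\tau=e^{2\sigma}$, define
\[
E(x,\sigma)=-\log\sH_\tau(x,x),\qquad P(x,\sigma)=2\tau\,\frac{d_xd_y\sH_\tau(x,y)|_{y=x}}{\sH_\tau(x,x)} .
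\]
Both descend to $M$. We write $E^c,P^c$ for those of $H^c$, and $E^M,P^M$, $\bar E,\bar P$, $\hat E,\hat P$ for those of $H,\bar H,\hat H$. We also put $Q=\hat P-\bar P$. By the semigroup law,
\begin{equation}\label{Prep}
P^c(x,\sigma)=\frac{2\tau}{H^c_\tau(x,x)}\int_{\bar M}d_x\bar H_{\tau/2}(x,y)\otimes d_xH^c_{\tau/2}(x,y)\,dy .
\end{equation}

Since $c$ is positive definite, $\sum_gc(g)\int\ip{\varphi}{g^*\varphi}\ge0$ for every rapidly decaying function or $1$-form $\varphi$ on $\bar M$. Apply this to the derivatives of $\bar H_{\tau/2}$ in either variable. It follows that $P^c\ge0$ and that $H^c_\tau(x,x)$ is nonincreasing in $\tau$. Comparing the times $\tau$ and $L^2\tau$ in \eqref{LY}, we obtain
\begin{equation}\label{doubling}
\sum_{\|g\|_x\le Le^\sigma}c(g)\le CL^n\vol\big(B^{\bar M}_{e^\sigma}(x)\big)H^c_\tau(x,x)\qquad(L\ge1).
\end{equation}
Summing \eqref{LY} over $g$ now gives, for $t\in[\tau/2,\tau]$ and derivatives in either variable,
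\begin{equation}\label{kernelbound}
\big(\sH_t+e^\sigma|\nabla\sH_t|+\tau|\Delta\sH_t|\big)(x,y)\le C\big(1+e^{-\sigma}d(x,y)\big)^n\,\sH_\tau(x,x).
\end{equation}
In particular, for all kernels,
\begin{equation}\label{Ebound}
|\partial_\sigma E|+e^\sigma|\nabla E|+|P|\le C .
\end{equation}

\section{Variation of Heat Kernels along a Vector Field}

We start with the commutator formula of \cite{AT14}. Let $X$ be a vector field on a complete manifold with $\Ric\ge0$, and let $\nabla^{\mathrm s}X$ be its symmetrized derivative. Let $\phi_t$ be the heat kernel based at $x$, and let $\psi_t$ solve $\partial_t\psi=-\Delta\psi$. Integration by parts gives
\[
\frac d{dt}\int\phi\,X\psi=\int\big(\Delta\phi\,X\psi+\Delta\psi\,X\phi+\phi\,\Delta\psi\dv X\big)=-\int\Upsilon,
\]
where $\Upsilon=2\nabla^{\mathrm s}X(\nabla\phi,\nabla\psi)-\dv X\,\dv(\phi\nabla\psi)$. Therefore
\begin{equation}\label{duhamel}
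X\psi_0(x)=\int\phi_{\tau/2}\,X\psi_{\tau/2}+\int_0^{\tau/2}\!\!\int\Upsilon\,dt .
\end{equation}
In our applications $X$ and $\psi$ grow at most polynomially, so the Gaussian decay of $\phi$ justifies the computation.

Call $(s,\sigma)$ \emph{$\delta$-good} if $\sigma\le s-1/\delta$ and $\mu_s\{x:(x,\sigma)\text{ is not $\delta$-regular}\}\le\delta$. By Lemma~\ref{scales}, for fixed $\delta$ and uniformly in $s$,
\begin{equation}\label{mostgood}
\big|\{\sigma\in[s-J,s]:(s,\sigma)\text{ is not $\delta$-good}\}\big|=o(J).
\end{equation}

\begin{lem}\label{key}
There is $j_0=j_0(n)>0$ with the following property. Let $\sigma\le s-j_0$ and $\sigma'\ge\sigma$. Let $E$ and $P$ belong to any kernel, let $c$ be a weight, and let $w$ be a function on $M$ with $|w|\le1$. Then, at the scale $\sigma$,
\[
\int w\,\big(VE-\ip{\I-P}{A}\big)\,d\mu_s=\int\ip{\mathcal R}{A}\,d\mu_s
\]
for a tensor $\mathcal R$, and the $L^2(\mu_s)$-norms of
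\begin{equation}\label{list}
\begin{gathered}
\mathcal R,\qquad\partial_\sigma E-\tr P,\qquad(1-\tr P^M)^+,\qquad\big(|2P^M-P^c|^2-\tr P^c\big)^+,\\
(|Q|-\tr Q)^+,\qquad\ip{Q}{P^c(\cdot,\sigma')}
\end{gathered}
\end{equation}
are at most $C$. For every $\eta>0$ there is $\delta>0$ such that these norms are at most $\eta$ whenever $(s,\sigma)$ is $\delta$-good and $|\nabla w|\le\delta e^{-\sigma}$.
\end{lem}

\begin{proof}
Apply \eqref{duhamel} on $\bar M$ with $X=V$, $\phi_t=\bar H_t(x,\cdot)$ and $\psi_t=\sH_{\tau-t}(x,\cdot)$. Weights are even and $V$ is invariant. So the derivative of $\sH_\tau(x,x)$ along $V$ is $2V\psi_0(x)$, and at $t=\tau/2$ we have $2\int\phi\,V\psi=\int V(\phi\psi)=-\int\phi\psi\tr A$. Thus
\[
-VE(x)=\int_{\bar M}\ip{\mathcal K(x,y)}{A(y)}\,dy,
\]
where
\begin{equation}\label{K}
\mathcal K(x,\cdot)=\frac1{\sH_\tau(x,x)}\Big(-\phi_{\tau/2}\psi_{\tau/2}\,\I+\int_0^{\tau/2}\big(4\,d\phi\otimes d\psi-2\dv(\phi\nabla\psi)\,\I\big)dt\Big).
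\end{equation}
The tensor $\mathcal K$ is invariant under the diagonal action of the deck group. Exchanging the two integrations, we get the stated identity with
\[
\mathcal R=w(P-\I)-\mathcal S,\qquad\mathcal S(y)=\int_{\bar M}w(x)\frac{u(x)}{u(y)}\mathcal K(x,y)\,dx .
\]
By \eqref{LY} and \eqref{kernelbound},
\[
|\mathcal K(x,y)|\le C\int_0^\tau\bar H_{2t}(x,y)\frac{dt}{\sqrt{t\tau}},\qquad
\Big|\log\frac{u(x)}{u(y)}\Big|\le C\frac{d(x,y)}{e^s}\Big(1+\frac{d_M(p,y)+d(x,y)}{e^s}\Big).
\]
Hence $|\mathcal S(y)|\le C\exp\big(Ce^{2(\sigma-s)}e^{-2s}d_M(p,y)^2\big)$. If $j_0$ is large, this and \eqref{Ebound} bound all the quantities in \eqref{list} in $L^4(\mu_s)$.

We turn to the last assertion. By the $L^4$-bound, we may discard the points that are not $\delta$-regular, and those outside $B_{Re^s}(p)$ for a large fixed $R$. Cover the remaining points with bounded overlap by balls of radius $e^\sigma$ centered at such points. On each ball $u$ is nearly constant. So it suffices to prove that the quantities in \eqref{list} tend to zero in $L^2_{loc}$ along a subsequence of any sequence as in \S\ref{regular}. Here $\tau=1$, the functions $w$ converge to a constant, and $u(x)/u(y)\to1$ locally uniformly.

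By \eqref{doubling}, the normalized weights subconverge to a nonzero even measure $\varkappa$ of polynomial growth on the translation group $\R^l$. The normalized kernels converge to $h_t(y-x)$, where $h_t=\mathsf g_t*\varkappa$ and $\mathsf g_t$ is the Euclidean heat kernel. The bounds above allow us to apply \eqref{strong} under the integrals in \eqref{Prep} and \eqref{K}. We find that $P$ converges to the matrix
\[
P_\infty=-\frac{2\nabla^2h_1(0)}{h_1(0)}=\mathrm{Id}-\frac{\int\frac12\,v\otimes v\;\mathsf g_1(v)\,d\varkappa(v)}{\int\mathsf g_1\,d\varkappa},
\]
and that $\partial_\sigma E\to-2\Delta h_1(0)/h_1(0)=\tr P_\infty$. In the limit, the integrals in $x$ of $\phi\psi$, of $d\phi\otimes d\psi$ and of $\dv(\phi\nabla\psi)$ are $h_1(0)$, $-\nabla^2h_1(0)$ and $0$, for every $t$. By \eqref{K}, $\mathcal S-w(P-\I)\to0$, that is, $\mathcal R\to0$.

The formula for $P_\infty$ shows that $P^M$, $\bar P$ and $\hat P$ converge to the orthogonal projections onto $\R^a$, $\R^a\times\R^l$ and $\R^{\hat a}$. It also shows that $P^c$ converges to $\mathrm{Id}_{\R^a}\oplus B$, where $0\le B\le\mathrm{Id}_{\R^l}$. Since $a\ge1$ and $|B|^2\le\tr B$, the third and fourth quantities tend to zero. So does the fifth, because $Q$ converges to the projection onto the orthogonal complement of $\R^a\times\R^l$.

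Finally, let $\varphi_i$ be functions on $\bar M$ whose gradients and Laplacians are uniformly bounded on a fixed ball. A limit of their lifts depends only on the variables in $\R^a\times\R^l$, so $Q\nabla\varphi_i\to0$ in $L^2$ on smaller balls by \eqref{strong}. Since the sequence $\varphi_i$ is arbitrary, this convergence is uniform over all such functions. Apply it to the functions $\bar H_{\tau'/2}(\cdot,y)$, where $\tau'=e^{2\sigma'}\ge1$, and integrate in $y$ using \eqref{Prep}, \eqref{LY} and \eqref{kernelbound}. This gives $\ip Q{P^c(\cdot,\sigma')}\to0$.
\end{proof}

\section{Short Loops and the Dimension}

For every symmetric tensor $T$ we have
\begin{equation}\label{test}
|2A-\I|^2\ge\mathcal Q(T):=2\ip{2A-\I}{T}-|T|^2 .
\end{equation}
We prove Proposition~\ref{eff} by choosing a good test tensor and applying Lemma~\ref{budget}.

\subsection{The directions seen at large scales}

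\begin{lem}\label{macro}
Let $\eta>0$ be small. There are arbitrarily large $S$, and tensors $T_s$ for $s\in[0,S]$, such that
\[
\int_0^S\!\!\int\mathcal Q(T_s)\,d\mu_s\,ds\ge(1+b-C\eta)S .
\]
Each $T_s$ is either zero, or the average of $(2P^M-P^c)(\cdot,\sigma')$ over an interval of scales $\sigma'\in[0,s-j_0]$, for some weight $c$.
\end{lem}

\begin{proof}
\textbf{Step 1: one window.} For a weight $c$, put
\[
F=E^c-E^M,\qquad\cF(s,\sigma)=\int F(x,\sigma)\,d\mu_s(x).
\]
For $\ell\ge J\ge2j_0+1$, define
\begin{gather*}
\Theta_J(s)=\frac{\cF(s,s)-\cF(s,s-J)}J,\qquad\Xi_\ell(s)=\frac{\cF(s+\ell,s+\ell)-\cF(s,s)}\ell,\\
\Lambda(s_0)=4\,\Xi_\ell(s_0)-\frac3\ell\int_{s_0}^{s_0+\ell}\Theta_J(s)\,ds .
\end{gather*}
Let $T_s$ be the average of $(2P^M-P^c)(\cdot,s-j)$ over $j\in[j_0,J]$. We claim that
\begin{equation}\label{window}
\frac1\ell\int_{s_0}^{s_0+\ell}\!\!\int\mathcal Q(T_s)\,d\mu_s\,ds\ge1+\Lambda(s_0)-\epsilon(J)-\frac{CJ}\ell,
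\end{equation}
where $\epsilon(J)\to0$ as $J\to\infty$, uniformly in $s_0$, $\ell$ and $c$.

Write $[\,\cdot\,]$ for the integral against $\mu_s$ at the scale $s-j$, averaged over $s\in[s_0,s_0+\ell]$ and $j\in[j_0,J]$. Write $\approx$ and $\gtrsim$ for relations that hold up to $\epsilon(J)+CJ/\ell$. By Lemma~\ref{budget}, $[\,|A|^2]\le C$. So by \eqref{transport}, \eqref{mostgood} and Lemma~\ref{key}, the average of $\frac d{ds}\int E(x,s-j)\,d\mu_s$ is $\approx[\tr P+\tr A-\ip PA]$, for every kernel.

By \eqref{LY} and \eqref{Ebound}, $\int E^M(x,s-j)\,d\mu_s=\log\vol B_{e^s}(p)+O(J)$. The second part of Lemma~\ref{budget} then gives
\[
[\ip{P^M}A]\approx[\tr P^M].
\]
Put $B=P^c-P^M$. Subtracting the relations for $E^c$ and $E^M$, and using $|\partial_\sigma F|\le C$, we get
\[
[\ip BA]\approx[\tr B]-\Xi_\ell(s_0),\qquad[\tr B]\approx[\partial_\sigma F]\approx\frac1\ell\int_{s_0}^{s_0+\ell}\Theta_J\,ds .
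\]
Now $2P^M-P^c=P^M-B$, and by Lemma~\ref{key},
\begin{align*}
[\mathcal Q(P^M-B)]&\gtrsim\big[4\ip{P^M-B}A-2\tr(P^M-B)-\tr(P^M+B)\big]\\
&\approx[\tr P^M]+4\,\Xi_\ell(s_0)-3[\tr B]\gtrsim1+\Lambda(s_0).
\end{align*}
Since $\mathcal Q$ is concave, \eqref{window} follows.

\textbf{Step 2: one asymptotic cone.} Let $(Y,y,\mathfrak m,G)$ be an equivariant measured limit of $(e^{-s_i}\bar M,p,\Z^b)$, where $s_i\to\infty$. The group $G$ is locally compact and abelian, so $G\cong\R^q\times G_1$, where $G_1$ has a compact open subgroup. By \cite[Corollary 3.2]{PY24}, $G$ contains a closed subgroup $\R^b$. Hence $q\ge b$.

Let $K\subset G$ consist of the elements that generate a bounded subgroup. It is the union of an increasing sequence of compact open subgroups of $G_1$. So $G/K$ is the product of $\R^q$ and a discrete group. With the heat kernel $H^Y$ of $Y$ and Haar measures on $G$ and $K$, define
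\[
F(x,\sigma)=\log\frac{\int_GH^Y_\tau(gx,x)\,dg}{\int_KH^Y_\tau(gx,x)\,dg},\qquad\cF(s,\sigma)=\int_YF(x,\sigma)H^Y_{e^{2s}}(y,x)\,d\mathfrak m(x).
\]
Define $\Theta_J$, $\Xi_\ell$ and $\Lambda$ for the cone by the formulas of Step 1.

These quantities are limits of those in Step 1. Indeed, let $\chi\in C_c(G)$ be the product of a narrow bump function on $\R^q$ and the indicator of a large compact open subgroup of $G_1$. After normalization, the measure $(\chi*\check\chi)\,dg$ approximates the Haar measure of $K$, where $\check\chi(g)=\chi(g^{-1})$. Transfer $\chi$ to finitely supported functions $\chi_i\ge0$ on $\Z^b$ by the equivariant approximations. Then $c_i=\chi_i*\check\chi_i$ is a weight. Heat kernels converge, and the normalized counting measures of $\Z^b$ converge to the Haar measure of $G$. So a diagonal choice gives weights $c_i$ whose functions $F$ converge, up to additive constants, to the function $F$ of the cone. By \eqref{LY} and \eqref{Ebound} we may integrate, and for fixed $J$ and $\ell$,
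\begin{equation}\label{approx}
\Lambda^{c_i}(s_i)\to\Lambda^Y(0).
\end{equation}

We claim that on every cone
\begin{equation}\label{cone}
\Xi:=\liminf_{\ell\to\infty}\Xi_\ell(0)\ge q,\qquad\Theta:=\limsup_{J\to\infty}\Theta_J(0)\le q .
\end{equation}
Let $G(\rho)=\{g\in G:\|g\|_x\le\rho\}$ and $K(\rho)=K\cap G(\rho)$. Let $D_\rho=D_\rho(x)$ be the image of $G(\rho)$ in $G/K$. It is a compact symmetric neighborhood of $0$, and $D_\rho+D_{\rho'}\subset D_{\rho+\rho'}$. For compatible Haar measures,
\[
|G(\rho)|\le|D_\rho|\,|K(2\rho)|,\qquad|D_\rho|\,|K(\rho)|\le|G(2\rho)| .
\]
Since $Y$ is doubling, so are the functions $|G(\rho)|$ and $|K(\rho)|$. With the Gaussian bounds, this gives
\[
F(x,\sigma)=\log|D_{e^\sigma}(x)|+O(1).
\]
The set $D_N(y)$ contains the $N$-fold dilate of $D_1(y)\cap\R^q$, and $\cF(\ell,\ell)=F(y,\ell)+O(1)$ by \eqref{Ebound}. This proves $\Xi\ge q$.

For almost every $x\in Y$, the tangent cones of $Y$ at $x$ and of $Y/G$ at its image are Euclidean \cite{CC97}. At such a point every blow-up of the orbit $Gx$ is a linear subspace. So for each integer $N$ and all small $\rho$, every element of $G(\rho)$ is a product of $N$ elements of $G(2\rho/N)$. The stabilizer of $x$ lies in $K$, so the sets $D_\rho$ shrink to $\{0\}$ and lie in $\R^q$ for small $\rho$. Hence
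\begin{equation}\label{hull}
\conv D_\rho\subset N\conv D_{2\rho/N}.
\end{equation}
As $N$ is arbitrary, $\conv D_\rho$ contains a ball of radius $\rho^{1+o(1)}$ as $\rho\to0$.

Next take $N=4(q+1)$. By \eqref{hull} and Carath\'eodory's theorem, a point of $\conv D_\rho$ has the form $\sum_{j=0}^qt_jv_j$, with $v_j\in D_{2\rho/N}$, $t_j\ge0$ and $\sum t_j=N$. Splitting each $t_j$ into its integer and fractional parts gives $\conv D_\rho\subset D_{2\rho}+\conv D_{\rho/2}$. By iteration, $\conv D_\rho\subset D_{4\rho}$. Therefore $F(x,-J)\ge-qJ-o(J)$ for almost every $x$. Since $|F(x,0)-F(x,-J)|\le CJ$, Fatou's lemma gives $\Theta\le q$.

\textbf{Step 3: averaging over cones.} The rescalings $(e^{-s}\bar M,p,\Z^b)$ with renormalized volume have compact closure in the equivariant measured Gromov--Hausdorff topology. Push the uniform measure on $s\in[0,S]$ forward to this space. Along a sequence $S\to\infty$, these measures converge to a probability measure $\mathbb P$ on asymptotic cones, and $\mathbb P$ is invariant under rescaling.

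The quantities $\Theta_J(s)$ and $\Xi_\ell(s)$ are bounded Borel functions of the cone. Indeed, they are continuous in $(Y,y,\mathfrak m,G,K)$, because normalized Haar measures depend continuously on the closed subgroup. The subgroup $K$ is a Borel function of the cone, because the condition $\sup_j\|g^j\|_y<\infty$ is a countable union of closed conditions.

Choose $J$ so large that $\epsilon(J)\le\eta$ and $\int(\Theta_J(0)-\Theta)^+d\mathbb P\le\eta^2$. Then choose $\ell\ge J/\eta$ so large that $\Xi_\ell(0)\ge\Xi-\eta$ with probability at least $1-\eta$. Rescaling a cone does not change $q$. By \eqref{cone}, the invariance of $\mathbb P$ and Markov's inequality, $\frac1\ell\int_0^\ell\Theta_J\,ds\le q+\eta$ outside a set of probability $\eta$. Hence, with probability at least $1-2\eta$,
\[
\Lambda^Y(0)\ge4(q-\eta)-3(q+\eta)\ge b-7\eta .
\]

By \eqref{approx}, each such cone has an open neighborhood in which every rescaling $e^{-s_0}\bar M$ admits a weight $c$ with $\Lambda^c(s_0)\ge b-8\eta$. By weak convergence, for large $S$ in our sequence, such $s_0$ make up a proportion at least $1-3\eta$ of $[0,S]$. Averaging over the translates of $\ell\Z$, we find windows $[s_0,s_0+\ell]\subset[J,S]$ of this kind with disjoint interiors and total length at least $(1-4\eta)S$. Define $T_s$ on them as in Step 1, and put $T_s=0$ elsewhere. The lemma follows from \eqref{window}.
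\end{proof}

\subsection{Proof of Proposition \ref{eff}}
Fix a small $\eta>0$, and take $S$ and $T_s$ from Lemma~\ref{macro}. Below, $o(\cdot)$ refers to $S\to\infty$. Put
\[
Z(x,\sigma)=\hat E-\bar E=\log\frac{\sum_j\hat H_\tau(z^jx,x)}{\hat H_\tau(x,x)} .
\]
By \eqref{LY} and volume doubling,
\begin{equation}\label{count}
Z(x,\sigma)=\log\#\{j\in\Z:\|z^j\|_x\le e^\sigma\}+O(1).
\end{equation}
Let $\chi$ be a smooth nondecreasing function that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $s\in[j_0,S]$, define
\[
\Psi(s)=\int\!\!\int_{-\alpha S}^0\chi\Big(\frac Z{\eta S}\Big)d\sigma\,d\mu_s,\qquad U=\frac1{\eta S}\int_{-\alpha S}^0\chi'\Big(\frac Z{\eta S}\Big)\,Q\,d\sigma .
\]

For $\sigma\le0$, \eqref{count} and \eqref{Ebound} give $Z(x,\sigma)\le Z(p,0)+C(1+d(p,x))$. Hence $\Psi(j_0)=o(S)$. On the other hand, apply the hypothesis to balls of radius $Re^S$ with $R$ large. It shows that $\mathrm{sys}(x)\le e^{-\alpha S}$ on a set of $\mu_S$-measure $1-o(1)$. The powers of a shortest loop give $Z(x,\sigma)\ge\sigma+\alpha S-C$ on this set. Therefore
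\begin{equation}\label{gain}
\Psi(S)-\Psi(j_0)\ge(\alpha-2\eta)S-o(S).
\end{equation}

We apply Lemma~\ref{key} to $\hat H$ and $\bar H$, with $w$ a fixed multiple of $\chi'(Z/\eta S)$. By \eqref{Ebound}, $e^\sigma|\nabla w|=o(1)$. The scales $\sigma\in[-\alpha S,0]$ lie in $[s-(1+\alpha)S,s-j_0]$. So by \eqref{mostgood}, the norms in \eqref{list} have integral $o(S)$ over these scales, uniformly in $s$. After division by $\eta S$, we obtain from \eqref{transport}
\[
\Psi'(s)=-\int\ip UA\,d\mu_s+o(1)\|A\|_{L^2(\mu_s)} .
\]
Together with \eqref{gain} and Lemma~\ref{budget}, this gives
\begin{equation}\label{contract}
-\int_{j_0}^S\!\!\int\ip UA\,d\mu_s\,ds\ge(\alpha-2\eta)S-o(S).
\end{equation}
In the same way, the following hold up to errors that are $o(1)$ in $L^2(\mu_s)$, uniformly in $s$:
\[
\ip U{T_s}=0,\qquad|U|\le\tr U=\int_{-\alpha S}^0\partial_\sigma\Big(\chi\Big(\frac Z{\eta S}\Big)\Big)d\sigma\le1 .
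\]

Put $\lambda=2\alpha+1\ge2$. We have
\[
\mathcal Q(T_s-\lambda U)=\mathcal Q(T_s)-4\lambda\ip UA+2\lambda\tr U-\lambda^2|U|^2+2\lambda\ip U{T_s},
\]
and $2\lambda v-\lambda^2v^2\ge2\lambda-\lambda^2$ for $v\in[0,1]$. Integrate over $s\in[j_0,S]$, and use \eqref{test}, \eqref{contract} and Lemmas~\ref{budget} and~\ref{macro}. Dividing by $S$ and letting $S\to\infty$, we get
\[
n\ge1+b-C\eta+4\lambda(\alpha-2\eta)+2\lambda-\lambda^2 .
\]
As $\eta\to0$, the right side tends to $1+b+\lambda^2$. \qed

\section{Short Loops and Commutator Forms of Large Rank}

\subsection{Equivariant coordinates}

\begin{lem}\label{coord}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $(x,\sigma)$ be $\delta$-regular, put $\rho=e^\sigma$, and suppose that $\{g\in\Z^b:\|g\|_x\le\rho\}$ spans $\R^b$. Then there is a smooth map $\theta$ from the preimage of $B_{4\rho}(x)$ in $\bar M$ to $\R^b$ such that:
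\begin{enumerate}
\item $\theta\circ g-\theta$ is constant for each $g\in\Z^b$;
\item $|\nabla\theta|+\rho|\Delta\theta|\le C$;
\item the matrix $\mathsf G=(\ip{\nabla\theta_i}{\nabla\theta_j})$ satisfies $\mathsf G\ge\frac12\mathrm{Id}$ outside a proportion $\eta$ of $B_\rho(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that $\rho=1$. It suffices to construct $\theta$ along a subsequence of any sequence as in \S\ref{regular}. By John's theorem, there is a homomorphism $\xi:\Z^b\to\R^b$ with
\[
B_1(0)\subset\conv\{\xi(g):\|g\|_x\le1\}\subset\overline{B_{\sqrt b}(0)} .
\]
The limit orbit is a linear subspace. So eventually each $g$ with $\|g\|_x\le10$ is a sum of $20$ elements of displacement at most $1$, and $|\xi(g)|\le C$. Also, $\|g\|_x\le1/N$ implies $|\xi(g)|\le\sqrt b/N$. Hence $\xi$ subconverges to a linear map $\xi_\infty:\R^l\to\R^b$. It sends the closed unit ball onto a set containing $B_1(0)$, so $\xi_\infty\xi_\infty^{T}\ge\mathrm{Id}$.

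Let $0\le\varphi\le1$ be a cutoff function on $\bar M$ that equals $1$ on $B_5(x)$, is supported in $B_6(x)$, and has $|\nabla\varphi|+|\Delta\varphi|\le C$ \cite{CC96}. Put
\[
\theta(y)=\frac{\sum_g\xi(g)\varphi(g^{-1}y)}{\sum_g\varphi(g^{-1}y)} .
\]
Then $\theta\circ g=\theta+\xi(g)$. For $y\in B_4(x)\subset\bar M$, only elements with $\|g\|_x\le10$ contribute, and the denominator is at least $\#\{g:\|g\|_x\le1\}$. So (2) follows from volume doubling. A limit of the maps $\theta$ satisfies $\theta_\infty(y+v)=\theta_\infty(y)+\xi_\infty(v)$ for $v\in\R^l$. Its Gram matrix is thus at least $\mathrm{Id}$, and (3) follows from \eqref{strong}.
\end{proof}

We also need a stability estimate for trajectories, which is proved in the appendix.

\begin{slem}\label{stable}
There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Let $X$ be a smooth vector field with $|X|$ and $|\nabla X|$ bounded, on a complete $n$-manifold with $\Ric\ge0$. Let $h\ge\sup_{t>0}e^{t\Delta}|\nabla X|$. Let $\beta_0,\beta_1$ be Lipschitz curves on $[0,1]$ with $\beta_0'=X(\beta_0)$. If a measurable set $\mathcal I\subset[0,1]$ satisfies $\int_{\mathcal I}(h(\beta_0)+h(\beta_1))\le\epsilon_0$, then
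\[
\sup_{[0,1]}d(\beta_0,\beta_1)\le C\Big(d(\beta_0(0),\beta_1(0))+\int_{\mathcal I}|\beta_1'-X(\beta_1)|+\int_{[0,1]\setminus\mathcal I}(|\beta_0'|+|\beta_1'|)\Big).
\]
\end{slem}

\subsection{Proof of Theorem \ref{B}}
Since the range of $\alpha$ is open, it suffices to find loops of length $O(r^{-\alpha})$. Choose $\kappa$ with $3(n-b)/m<\kappa<(1-\alpha)/2$, and put
\[
\ell=r^{-\alpha},\qquad R=r^\kappa,\qquad L=R\log r .
\]
Then $R=o(L)$ and $L^2/r=o(\ell)$ as $r\to\infty$.

Fix $\eta>0$ and take $\delta$ from Lemma~\ref{coord}. By Lemma~\ref{scales} and \eqref{LY}, there is $J$ such that for every $r$ some $\rho=e^\sigma\in[e^{-J}r,r]$ has the following property: $(x,\sigma)$ is $\delta$-regular for all $x\in B_r(p)$ outside a proportion $\eta$. Cover the regular points with bounded overlap by balls $B=B_\rho(x)$ centered at regular points. It suffices to show that $\mathrm{sys}=O(\ell)$ outside a proportion $\eta+o(1)$ of each $B$, uniformly in $B$. From now on constants may depend on $M$, $\Gamma$ and $\eta$.

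Let $a_1,\dots,a_b\in\Gamma$ lift the standard basis of $\Z^b$. The points $a_i^jx\in\bar M$ with $0\le j\le r$ lie in a ball of radius $Cr$. For large $r$, two of them are within distance $\rho$. Hence Lemma~\ref{coord} applies.

The gradients $\nabla\theta_i$ descend to $B_{4\rho}(x)$. Cut them off to get vector fields $X_i$ on $M$ that equal $\nabla\theta_i$ on $B_{2\rho}(x)$ and are supported in $B_{3\rho}(x)$. By Lemma~\ref{coord}(2) and Bochner's formula,
\[
|X_i|\le C,\qquad|\dv X_i|\le C/r,\qquad\int_M|\nabla X_i|^2\le Cr^{-2}\vol B .
\]
Let $h=\sup_te^{t\Delta}\sum_i|\nabla X_i|$. Its lift is the corresponding maximal function on $\hat M$. The maximal operator of the heat semigroup is bounded on $L^2$ \cite{St70}, so $h$ has average at most $C/r$ over $B_{2\rho}(x)$.

For $w\in\R^b$, let $\Phi_w$ be the time-one flow of $X_w=\sum w_iX_i$. Its lift to $\hat M$ commutes with $\Gamma$. For $|w|\le2L$, it moves points by $o(\rho)$ and has Jacobian $1+o(1)$. Put
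\[
m(y,w)=\int_0^1h(\Phi_{tw}y)\,dt .
\]
Then $m(\cdot,w)$ has average at most $C/r$ over $B_{3\rho/2}(x)$. Call $(y,w)$ \emph{tame} if $|w|\le2L$ and $m(y,w)\le\epsilon_0/4L$. For fixed $w$, this fails on a proportion $O(L/r)$ of that ball. By Sublemma~\ref{stable}, on $\hat M$,
\begin{equation}\label{lip}
d(\Phi_wy,\Phi_{w'}y')\le C\big(d(y,y')+|w-w'|\big)\quad\text{if $(y,w)$ and $(y',w')$ are tame.}
\end{equation}

\textbf{Claim.} Let $|v|,|w|\le L$. For all $y\in B$ outside a proportion $o(1)$, uniformly in $v$ and $w$, we have
\begin{gather}
|\theta(\Phi_wy)-\theta(y)-\mathsf G(y)w|\le\ell,\label{linear}\\
(\Phi_wy,v)\text{ is tame, and }d(\Phi_v\Phi_wy,\Phi_{v+w}y)\le\ell\text{ in }\hat M.\label{commute}
\end{gather}

Along $\Phi_{tw}y$, the derivative of $\theta$ is $\mathsf Gw$, and $|\nabla\mathsf G|\le Ch$. So the left side of \eqref{linear} is at most $CL^2m(y,w)$. This has average $O(L^2/r)=o(\ell)$, which proves \eqref{linear}.

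For \eqref{commute}, consider the curve $\beta(\varsigma)=\Phi_{w+\varsigma v}y$, $\varsigma\in[0,1]$. Let $\mathcal I$ be the set of $\varsigma$ for which $(y,w+\varsigma v)$ is tame. It is closed, because $h$ is lower semicontinuous, and we may assume that it contains $0$ and $1$. Fix $\varsigma\in\mathcal I$ and put $w'=w+\varsigma v$. Along $t\mapsto\Phi_{tw'}y$, the field $Y=\partial_\varsigma\Phi_{tw'}y-tX_v$ satisfies
\[
\nabla_tY=\nabla_YX_{w'}+t[X_v,X_{w'}],\qquad Y(0)=0 .
\]
Since $|\nabla X_i|\le h$, Gronwall's inequality gives $|\beta'(\varsigma)-X_v(\beta(\varsigma))|\le CL^2m(y,w')$.

On each component of $[0,1]\setminus\mathcal I$, replace $\beta$ by a minimal geodesic with the same endpoints. By \eqref{lip}, this geodesic has speed at most $CL$. Call the resulting curve $\beta_1$, and let $\beta_0(\varsigma)=\Phi_{\varsigma v}\Phi_wy$. On average over $y\in B$,
\[
L\int_0^1\big(h(\beta_0)+h(\beta)\big)=O(L/r),\qquad\int_{\mathcal I}|\beta_1'-X_v(\beta_1)|+L\,\big|[0,1]\setminus\mathcal I\big|=O(L^2/r).
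\]
Markov's inequality and Sublemma~\ref{stable}, applied to $X_v$, complete the proof of the claim.

By the claim and Fubini's theorem, every $y\in B$ outside a proportion $\eta+o(1)$ has the following properties. First, $\mathsf G(y)\ge\frac12\mathrm{Id}$. Second, there is a set $W\subset B_R(0)\subset\R^b$ of at least half the measure such that, for each $w\in W$, \eqref{linear} holds, and \eqref{commute} holds for most $v$. Here and below, ``most $v$'' means all $v\in B_L(0)$ outside a proportion $o(1)$. Fix such a point $y$, and lift it to a point of $\hat M$ within distance $2r$ of $p$.

\emph{Many deck transformations follow the flows.} Consider the points $g\Phi_wy$, where $w\in W$ and $g=a_1^{j_1}\cdots a_b^{j_b}$ with $|j_i|\le r$. They lie in $B_{Cr}(p)\subset\hat M$, which is covered by $C(r/\ell)^n$ balls of radius $\ell$. Use counting measure in $g$ and Lebesgue measure in $w$. Then one of these balls receives a set of pairs $(g,w)$ of measure at least $r^bR^b(\ell/r)^n/C$. For fixed $g$, the corresponding $w$ form a set of diameter at most $C\ell$, by \eqref{linear}. So at least $R^b(\ell/r)^{n-b}/C$ different elements $g$ occur.

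Fix one pair $(g_0,w_0)$ that occurs. Let $\Sigma$ be the set of all $\gamma=g_0^{-1}g$ for which some pair $(g,w)$ occurs. Then $\Sigma$ injects into $\Z^b$. Since $\ell\ge1/r$,
\begin{equation}\label{many}
\#\Sigma\ge R^b\,r^{-2(n-b)}/C .
\end{equation}
For $\gamma\in\Sigma$ we have $d(\gamma\Phi_wy,\Phi_{w_0}y)\le2\ell$, and hence $\|\gamma\|_y\le CR$. By \eqref{lip} and \eqref{commute}, $d(\gamma\Phi_{v+w}y,\Phi_{v+w_0}y)\le C\ell$ for most $v$. Put $v_\gamma=w_0-w$. Since $R=o(L)$, we conclude that
\[
d(\gamma\Phi_vy,\Phi_{v+v_\gamma}y)\le C\ell\qquad\text{for most }v .
\]
Let $\gamma,\gamma'\in\Sigma$. For most $v$, both $\gamma\gamma'\Phi_vy$ and $\gamma'\gamma\Phi_vy$ are then within $C\ell$ of $\Phi_{v+v_\gamma+v_{\gamma'}}y$. Thus
\begin{equation}\label{short}
\big\|[\gamma,\gamma']\big\|_{\Phi_vy}\le C\ell\qquad\text{for most }v .
\end{equation}

\emph{Two of them do not commute.} Suppose that all elements of $\Sigma$ commute, and regard $\Sigma$ as a subset of $\Z^b$. Its span is isotropic for the commutator form, so it has dimension $q\le b-m$. Choose $\gamma_1,\dots,\gamma_q\in\Sigma$ that span a parallelepiped of maximal volume. By Cramer's rule, every element of $\Sigma$ has coordinates in $[-1,1]$ in this basis. Complete it to a basis of $\R^b$ by standard basis vectors $e_{q+1},\dots,e_b$, after relabeling. The elements
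\[
\gamma+\sum_{i\le q}3j_i\gamma_i+\sum_{i>q}j_ie_i,\qquad\gamma\in\Sigma,\quad|j_i|\le r/R\ \ (i\le q),\quad|j_i|\le r\ \ (i>q),
\]
are distinct, and each of them moves $p\in\bar M$ by at most $Cr$. Therefore $\#\Sigma\cdot r^bR^{-q}\le Cr^n$. With \eqref{many} this gives $R^m\le Cr^{3(n-b)}$, which is false for large $r$ by the choice of $\kappa$.

So some commutator in \eqref{short} is a nontrivial power of $z$, and $\mathrm{sys}(\Phi_vy)\le C\ell$ for most $v$. By Fubini's theorem, there is a single $v$ for which this holds for all $y\in B$ outside a proportion $\eta+o(1)$. The diffeomorphism $\Phi_v$ has Jacobian $1+o(1)$ and maps $B$ into $B_{(1+o(1))\rho}(x)$. By volume comparison, $\mathrm{sys}\le C\ell$ outside a proportion $\eta+o(1)$ of $B$. \qed

\subsection{Proof of Theorem \ref{A} and the corollaries}

\begin{proof}[Proof of Theorem \ref{A}]
If $\Gamma$ is a subgroup of $\pi_1(M)$, replace $M$ by the corresponding cover. In either case, $\Gamma$ is then the deck group of a normal cover. Suppose that $n\le k+8=b+9$. By Theorem~\ref{B}, the central loops shrink at every rate $\alpha<1-54/630=32/35$. Proposition~\ref{eff} gives
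\[
n\ge1+b+\Big(\frac{99}{35}\Big)^2=b+9+\frac1{1225},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
Such a manifold is open by \cite{CG71}. Apply Theorem~\ref{A} and Remark~\ref{rem}(1) with $k=2m+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cup}]
The classes $\xi_i$ define a map $M\to T^b$. If the sum vanishes, this map lifts to the circle bundle over $T^b$ with Euler class $\sum_{i\le m}dx_{2i-1}\wedge dx_{2i}$. We obtain a homomorphism $\pi_1(M)\to H_{2m+1}(\Z)\times\Z^{b-2m}$ whose image projects onto a subgroup of finite index in $\Z^b$. The image has type $(b,m)$, so Theorem~\ref{A} gives $n\ge b+10$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{collapse}]
If $\mathrm{sys}(x)\le r^{-\alpha}$, then each point of $B_1(x)$ has at least $r^\alpha$ lifts in $B_2(x)\subset\hat M$. So $\vol B_1(x)\le Cr^{-\alpha}$.
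\end{proof}

\appendix
\section{Deferred Proofs and the Example}

\subsection{Proof of Lemma \ref{scales}}
The measure $\mu_s$ is the push-forward of the heat kernel measure of any cover. So we may treat the three spaces separately, and we rescale so that $s=0$. For an open $n$-manifold $(N,o)$ with $\Ric\ge0$, let $\omega_{N,o}(\sigma)$ be the measure, for $H_1(o,\cdot)\,d\vol$, of the set of points $x$ at which $(e^{-\sigma}N,x)$ is at distance at least $\delta$ from every $\R^a$ with $a\ge1$. Let $\Omega(J)$ be the supremum of $\int_{-J}^0\omega_{N,o}\,d\sigma$ over all $(N,o)$.

Fix $\eta>0$. In a limit of such manifolds, almost every point has a unique tangent cone, which is Euclidean \cite{CC97}. So $\omega(\sigma)\to0$ there as $\sigma\to-\infty$. Moreover, $\omega(\sigma)$ is upper semicontinuous under measured Gromov--Hausdorff convergence. By compactness, there is $J_0$ such that every $(N,o)$ admits $j\in[1,J_0]$ with $\int_{-j}^0\omega_{N,o}\,d\sigma\le\eta j$.

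By the semigroup law, $H_1(o,\cdot)$ is an average of the kernels $H_{e^{-2j}}(o',\cdot)$. After rescaling, this gives $\int_{-J}^{-j}\omega_{N,o}\,d\sigma\le\Omega(J-j)$ for $J\ge J_0$. By induction, $\Omega(J)\le\eta J+J_0$. \qed

\subsection{Proof of Sublemma \ref{stable}}
Let $\rho>0$ be any upper bound for the quantity in parentheses, and put $\tau=\rho^2$. Apply \eqref{duhamel} at $x$ with $\psi_t=H_{\tau-t}(y,\cdot)$, and again with $x$ and $y$ exchanged. The two terms at time $\tau/2$ add up to $-\int H_{\tau/2}(x,\cdot)H_{\tau/2}(y,\cdot)\dv X$. By \eqref{LY}, if $d(x,y)\le D\rho$ with $D\ge1$, then
\[
\big|(X_x+X_y)\log H_\tau(x,y)\big|\le C(n,D)\big(h(x)+h(y)\big),\qquad|\nabla\log H_\tau(x,y)|\le CD/\rho .
\]
Put $\lambda=\log H_\tau(\beta_0,\beta_1)-\log H_\tau(\beta_0,\beta_0)$. Then $\lambda(0)\ge-C$. As long as $d(\beta_0,\beta_1)\le D\rho$, the two estimates give
\[
\lambda\ge-C-CD-C(n,D)\epsilon_0 .
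\]
At a time when $d(\beta_0,\beta_1)=D\rho$, \eqref{LY} gives $\lambda\le C-D^2/5$. Choose $D=D(n)$ large, and then $\epsilon_0$ small. The two inequalities become incompatible, so the distance stays below $D\rho$. \qed

\subsection{The example in Remark \ref{rem}}
The nilmanifold $N$ with fundamental group $\Gamma$ has an invariant coframe $\omega_0,\dots,\omega_b$, where $\omega_1,\dots,\omega_b$ are closed and $d\omega_0$ is a constant combination of their products. Put $\phi=r(1+r^2)^{-1/4}$, $a_0=\frac12+2a$, and $a_i=a$ for $i\ge1$. On $\R^{10}\times N$, consider the complete metric
\[
dr^2+\phi^2g_{S^9}+\epsilon^2(1+r^2)^{-2a_0}\omega_0^2+(1+r^2)^{-2a}\sum_{i=1}^b\omega_i^2 .
\]
Its Ricci tensor has no mixed terms between $\partial_r$, $S^9$ and $N$. Since $0<\phi'\le1$, $\phi''\le0$, and the other warping functions decrease, it is positive along $S^9$. In the radial direction,
\[
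(1+r^2)^2\,\Ric(\partial_r,\partial_r)=9\Big(\frac32+\frac{r^2}4\Big)+\sum_{i=0}^b2a_i\big(1-(2a_i+1)r^2\big),
\]
which equals $\frac{29}2+\frac14r^2+O(a)(1+r^2)$. Along $N$, in the orthonormal frame given by the $\omega_i$, the Ricci tensor is the sum of the intrinsic Ricci tensor of the fiber and the diagonal matrix with entries
\[
\frac{2a_i}{(1+r^2)^2}\Big(10+\Big(\frac72-2\sum_{j=0}^ba_j\Big)r^2\Big).
\]
The intrinsic term is $O\big(\epsilon^2(1+r^2)^{4a-2a_0}\big)=O\big(\epsilon^2/(1+r^2)\big)$. Choose first $a>0$ and then $\epsilon>0$ small. Then $\Ric>0$, and the dimension is $10+(b+1)=k+10$.

\end{document}
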